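\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theoa}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fat}{\mathsf{Fatou}}
\DeclareMathOperator{\kob}{\mathsf{kob}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\db}{\overline{\partial}}

\title[Hyperbolicity of the Fatou set]{Negative curvature and the Fatou set of surface automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moncet proved that the Fatou set of a positive entropy automorphism of a compact K\"ahler surface is Kobayashi hyperbolic modulo the periodic curves. We give a short proof of this theorem. A conformal change of the K\"ahler metric makes it negatively curved on the Fatou set, away from an analytic subset, and the Ahlfors--Schwarz lemma does the rest. No entire curves or Ahlfors currents are needed, and the periodic curves are neither classified nor contracted.
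\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected compact K\"ahler surface, not necessarily projective, with a K\"ahler form $\kappa$. Let $f$ be an automorphism of $X$, and let $\lambda$ be the spectral radius of $f^*$ on $H^{1,1}(X;\R)$.

\medskip
\textbf{Throughout, $f$ is loxodromic: $\lambda>1$, or equivalently $f$ has positive topological entropy.}

\subsection*{The Fatou set}

The \emph{Fatou set} $\Fat(f)$ is the largest open set on which $(f^n)_{n\in\Z}$ is a normal family. A compact curve, possibly reducible, is \emph{periodic} if some iterate of $f$ preserves it. We write $\CP(f)$ for the union of the periodic curves, and $\kob_U$ for the Kobayashi pseudodistance of an open set $U$. Our subject is the main theorem on Fatou sets in Moncet's thesis \cite[Th\'eor\`eme~3 and \S11.3]{moncet}.

\begin{theoa}[Moncet]\label{main}
If two distinct points $x,y\in\Fat(f)$ satisfy $\kob_{\Fat(f)}(x,y)=0$, then they lie on a connected periodic curve. In particular, $\Fat(f)\setminus\CP(f)$ is Kobayashi hyperbolic.
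\end{theoa}

As in \cite{moncet}, we obtain this for a set $\Omega\supset\Fat(f)$, the complement of the supports of the two invariant currents of $f$. It follows from a uniform estimate on holomorphic discs.

\begin{theoa}\label{estimate}
There is a continuous function $w:X\to[0,+\infty)$ with the following properties.
\begin{enumerate}
\item The set $Y=\{w=0\}$ is the union of $\CP(f)$ and finitely many points. It is analytic and $f$-invariant.
\item Every holomorphic map $\varphi:\D\to\Omega$ satisfies
\[
w(\varphi(t))\,\|\varphi'(t)\|\leq\frac{1}{1-|t|^2}\qquad\forall t\in\D.
\]
\end{enumerate}
\end{theoa}

\subsection*{Earlier proofs}

Moncet argues by contradiction. Brody's lemma produces an entire curve, and a theorem of Dinh and Sibony, from the first arXiv version of \cite{ds-green}, controls its Ahlfors currents. Nevanlinna's inequality and the Hodge index theorem then force it into a periodic curve. To deal with such curves, he contracts them, uses their classification to show that the potentials of the invariant currents descend, and repeats the Dinh--Sibony estimates on the singular surface. Later accounts are \cite[\S7]{cantat-survey} and, for projective surfaces, \cite{cantat-dupont}. Cantat and Dupont observe that the sum $\theta$ of the two invariant classes becomes K\"ahler after the contraction, but they still go through the theorem of Dinh and Sibony.

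Our model is instead the case of endomorphisms of $\mathbb{P}^k$, where hyperbolicity of the Fatou set is due to Ueda \cite{ueda}. Dinh and Sibony \cite[\S1.2]{ds-lectures} prove it by noting that the opposite of the Green function is bounded and strictly plurisubharmonic there. Such a function implies hyperbolicity, by Sibony \cite{sibony}. This works because the Green current of $\mathbb{P}^k$ lies in a K\"ahler class, which $\theta$ does not when there are periodic curves.

The point of this note is that it suffices for $\theta$ to contain a K\"ahler \emph{current}. Its poles do no harm, because the Schwarz lemma only needs the potential to be bounded \emph{above}. Nor do we need to locate the poles, because the invariance of $\Omega$ lets us discard those that are not periodic. (Invariance of the degeneracy locus of the Kobayashi metric is also exploited in \cite{sun-zhao}, for postcritically finite maps.)

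\subsection*{Contents}

Section~\ref{s-gen} states the facts we use. Apart from textbook material, there is only one: the existence of K\"ahler currents, which involves neither dynamics nor hyperbolicity. The proof of Theorems~\ref{main} and~\ref{estimate} occupies Sections~\ref{s-currents} to~\ref{s-proof}. Section~\ref{s-compl} is optional. It recalls why, on a surface, the existence of K\"ahler currents needs nothing beyond Demailly's regularization.

\section{Generalities}\label{s-gen}

We put $\ddc=i\partial\db$. The norm on $TX$ is normalized by $\varphi^*\kappa=\|\varphi'\|^2\,i\,\mathrm{d}t\wedge\mathrm{d}\bar t$ for holomorphic discs $\varphi$, and $\dist$ is the associated distance. The unit disc $\D$ carries the Poincar\'e metric $|\mathrm{d}t|/(1-|t|^2)$.

A \emph{chain} from $x$ to $y$ in an open set $U$ consists of holomorphic maps $\varphi_1,\dots,\varphi_k:\D\to U$ and points $a_j,b_j\in\D$ with $\varphi_1(a_1)=x$, $\varphi_j(b_j)=\varphi_{j+1}(a_{j+1})$ and $\varphi_k(b_k)=y$. Its length is the sum of the Poincar\'e distances from $a_j$ to $b_j$. The infimum of these lengths is $\kob_U(x,y)$.

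\subsection{Curvature of holomorphic discs}

There is a constant $B\geq0$ such that every holomorphic map $\varphi:\D\to X$ satisfies
\begin{equation}\label{curv}
\partial_t\partial_{\bar t}\log\|\varphi'\|^2\geq-B\,\|\varphi'\|^2\qquad\text{wherever }\varphi'\neq0.
\end{equation}
Indeed, take holomorphic coordinates centred at $\varphi(t_0)$ in which $\kappa_{j\bar k}=\delta_{jk}+O(|z|^2)$. At $t_0$, the left-hand side equals
\[
\partial_t\partial_{\bar t}\log\bigl(|\varphi_1'|^2+|\varphi_2'|^2\bigr)-H(\varphi')\,\|\varphi'\|^2,
\]
where $H$ is the holomorphic sectional curvature of $\kappa$. The first term is nonnegative, and $H$ is bounded since $X$ is compact.

\subsection{K\"ahler currents}

A class is \emph{nef} if it lies in the closure of the K\"ahler cone. The following is the two-dimensional case of \cite[Theorems~2.12 and~3.2]{demailly-paun}; in this dimension it goes back to \cite{buchdahl,lamari,demailly}.

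\begin{theo}[Buchdahl, Lamari, Demailly--P\u{a}un]\label{kahler-current}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $X$ whose class is nef and has positive square. There exist $\varepsilon>0$, an analytic subset $Z\subsetneq X$ and a quasi-plurisubharmonic function $\psi$, smooth on $X\setminus Z$ with logarithmic poles along $Z$, such that
\[
\alpha+\ddc\psi\geq\varepsilon\kappa.
\]
\end{theo}

All we need to know about the poles is that $\mathrm{e}^{\psi}$ is continuous on $X$, with zero set $Z$.

\section{The invariant currents}\label{s-currents}

We recall the classical construction of the invariant currents \cite{cantat-k3,ds-green}. Their positivity and uniqueness play no role here.

\begin{lemm}\label{classes}
There are nef classes $\theta^+$ and $\theta^-$ such that $f^*\theta^\pm=\lambda^{\pm1}\theta^\pm$ and $(\theta^++\theta^-)^2>0$.
\end{lemm}

\begin{proof}
Since $f^*$ preserves the intersection form, its inverse also has spectral radius $\lambda$. Both maps preserve the nef cone, which is closed, convex, has nonempty interior and contains no line. The Perron--Frobenius theorem for such cones \cite{birkhoff} gives nonzero nef eigenvectors $\theta^\pm$. They are isotropic, since $(\theta^\pm)^2=\lambda^{\pm2}(\theta^\pm)^2$, and they are not proportional. By the Hodge index theorem there is no totally isotropic plane, so the nonnegative number $\theta^+\cdot\theta^-$ is positive.
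\end{proof}

Choose smooth representatives $\alpha^\pm$ of $\theta^\pm$, and put $\alpha=\alpha^++\alpha^-$.

\begin{lemm}\label{potential}
There are a continuous function $g:X\to\R$ and an $f$-invariant open set $\Omega\supset\Fat(f)$ such that $g$ is smooth on $\Omega$ and
\[
\ddc g=-\alpha\quad\text{on }\Omega.
\]
\end{lemm}

\begin{proof}
By the $\ddc$-lemma, $\lambda^{-1}f^*\alpha^+=\alpha^++\ddc h$ for a smooth function $h$. Iterating gives
\begin{equation}\label{iterate}
\lambda^{-n}(f^n)^*\alpha^+=\alpha^++\ddc\sum_{k=0}^{n-1}\lambda^{-k}\,h\circ f^k.
\end{equation}
The sums converge uniformly to a continuous function $g^+$. Hence the forms \eqref{iterate} converge to the current $T^+=\alpha^++\ddc g^+$, and $f^*T^+=\lambda T^+$. On a compact subset of $\Fat(f)$, the differentials of the maps $f^n$ are uniformly bounded, by normality and the Cauchy estimates. So the left-hand side of \eqref{iterate} tends to $0$ there, and $T^+$ vanishes on $\Fat(f)$.

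Define $g^-$ and $T^-=\alpha^-+\ddc g^-$ in the same way from $f^{-1}$, and put
\[
g=g^++g^-,\qquad\Omega=X\setminus(\Supp T^+\cup\Supp T^-).
\]
Then $\Omega$ is open, invariant and contains $\Fat(f)$. On $\Omega$ we have $\ddc g=-\alpha$ in the sense of currents. Taking the trace shows that the Laplacian of $g$ is smooth on $\Omega$, hence so is $g$.
\end{proof}

\section{A metric of negative curvature}\label{s-metric}

By Lemma~\ref{classes}, Theorem~\ref{kahler-current} applies to $\alpha$. Let $\varepsilon$, $Z$ and $\psi$ be as in that theorem, and define
\[
u=\frac{B+2}{\varepsilon}\,(\psi-g)-C,
\]
where the constant $C$ is chosen so that $u\leq0$ on $X$. The function $\mathrm{e}^u$ is continuous on $X$, with zero set $Z$. By Lemma~\ref{potential}, $u$ is smooth on $\Omega\setminus Z$, and there
\begin{equation}\label{strict}
\ddc u=\frac{B+2}{\varepsilon}\,(\alpha+\ddc\psi)\geq(B+2)\,\kappa.
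\end{equation}
The metric $\mathrm{e}^u\kappa$ is therefore negatively curved on $\Omega\setminus Z$, and the argument of Ahlfors \cite{ahlfors} applies to it.

\begin{prop}\label{schwarz}
Every holomorphic map $\varphi:\D\to\Omega$ satisfies
\[
\mathrm{e}^{u(\varphi(t))/2}\,\|\varphi'(t)\|\leq\frac{1}{1-|t|^2}\qquad\forall t\in\D.
\]
\end{prop}

\begin{proof}
The function $m=\mathrm{e}^{u\circ\varphi}\|\varphi'\|^2$ is continuous on $\D$, and smooth where it is positive. At such points, \eqref{curv}, \eqref{strict} and $u\leq0$ give
\[
\partial_t\partial_{\bar t}\log m\geq(B+2)\|\varphi'\|^2-B\|\varphi'\|^2\geq2m.
\]
For $0<r<1$, the function $p(t)=r^2/(r^2-|t|^2)^2$ satisfies $\partial_t\partial_{\bar t}\log p=2p$ on $\{|t|<r\}$. The quotient $m/p$ tends to $0$ as $|t|\to r$. Unless it vanishes identically, it has a positive maximum at some point $t_0$, where
\[
0\geq\partial_t\partial_{\bar t}\log(m/p)\geq2(m-p).
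\]
Thus this maximum is at most $1$, and $m\leq p$ on $\{|t|<r\}$. Let $r$ tend to $1$.
\end{proof}

\section{The Fatou set is hyperbolic modulo the periodic curves}\label{s-proof}

It remains to replace $Z$ by an invariant set, and to integrate the estimate along paths.

\begin{proof}[Proof of Theorem~\ref{estimate}]
Put $Y=\bigcap_{n\in\Z}f^{-n}(Z)$. Decreasing sequences of analytic subsets of $X$ are stationary, so $Y=\bigcap_{|n|\leq N}f^{-n}(Z)$ for some $N$. Choose $L>0$ such that $\|v\|\leq L\|\mathrm{d}f^n(v)\|$ for all $v\in TX$ and $|n|\leq N$. The function
\[
w=\frac1L\,\max_{|n|\leq N}\mathrm{e}^{(u\circ f^n)/2}
\]
is continuous, with zero set $Y$. If $\varphi$ is a disc in $\Omega$, so is each $f^n\circ\varphi$. Applying Proposition~\ref{schwarz} to these discs gives (2):
\[
w(\varphi(t))\,\|\varphi'(t)\|\leq\max_{|n|\leq N}\mathrm{e}^{u(f^n\circ\varphi(t))/2}\,\|(f^n\circ\varphi)'(t)\|\leq\frac{1}{1-|t|^2}.
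\]

The set $Y$ is a proper analytic subset of $X$, hence a finite union of irreducible curves and isolated points. Since $f(Y)=Y$, these curves are permuted by $f$, so they are periodic.

Conversely, let $E$ be an irreducible curve with $f^k(E)=E$ and $k\geq1$. Then $\theta^\pm\cdot E=\lambda^{\pm k}\,\theta^\pm\cdot E$, so $\int_E\alpha=0$. If $E$ were not contained in $Z$, we could pull back the inequality $\alpha+\ddc\psi\geq\varepsilon\kappa$ to the normalization of $E$ and obtain $\int_E\alpha\geq\varepsilon\int_E\kappa>0$. Hence $E\subset Z$. The same holds for each $f^n(E)$, so $E\subset Y$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U$ be any open subset of $\Omega$, for instance $\Fat(f)$. Let $x,y\in U$ be distinct points that do not lie on a connected periodic curve. We show that $\kob_U(x,y)>0$.

Call $\int w(\gamma)\|\gamma'\|$ the \emph{$w$-length} of a path $\gamma$. Given a chain from $x$ to $y$ in $U$, concatenate the images under $\varphi_j$ of the Poincar\'e geodesics from $a_j$ to $b_j$. By Theorem~\ref{estimate}(2), this yields a path from $x$ to $y$ whose $w$-length is at most the length of the chain. So it suffices to bound the $w$-length of such paths from below.

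Let $K$ be the connected component of $x$ in the compact set $Y\cup\{x,y\}$, and let $K'$ be the union of the finitely many other components. By Theorem~\ref{estimate}(1), $K$ is either a point or a connected periodic curve, so $y\in K'$. Put $r=\frac13\dist(K,K')>0$. The compact set
\[
S=\{z\in X\mid r\leq\dist(z,K)\leq2r\}
\]
does not meet $Y$, so $w\geq c$ on $S$ for some $c>0$. Every path from $x$ to $y$ contains an arc in $S$ along which $\dist(\cdot,K)$ goes from $r$ to $2r$. That arc has length at least $r$, and therefore $\kob_U(x,y)\geq cr>0$.

Taking $U=\Fat(f)$ gives the first assertion. The set $\CP(f)$ is closed by Theorem~\ref{estimate}(1), so we may also take $U=\Fat(f)\setminus\CP(f)$, which gives the second.
\end{proof}

\section{Complement on K\"ahler currents}\label{s-compl}

When $X$ is projective, $\theta^++\theta^-$ is the class of a nef and big $\R$-divisor. The case of Theorem~\ref{kahler-current} that we used is then Kodaira's lemma, which writes this class as ample plus effective. In arbitrary dimension, the proof in \cite{demailly-paun} relies on Yau's theorem. For surfaces, the Hodge index and Hahn--Banach theorems can be used instead. We recall this argument, which is due to Buchdahl \cite{buchdahl} and Lamari \cite{lamari}.

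\begin{lemm}\label{psef}
A class $\eta\in H^{1,1}(X;\R)$ with $\eta^2>0$ and $\eta\cdot[\kappa]>0$ contains a closed positive current.
\end{lemm}

\begin{proof}
Let $\beta$ be a smooth representative of $\eta$. On the space $V$ of smooth real $(1,1)$-forms $\omega$ with $\partial\db\omega=0$, put $\ell(\omega)=\int_X\beta\wedge\omega$.

Suppose that $\omega\in V$ is positive definite. The $\partial\db$-lemma gives a $(1,0)$-form $\sigma$ with $\partial\omega=\partial\db\sigma$. The real $(1,1)$-form $\omega-\db\sigma-\partial\bar\sigma$ is closed. Adding $\mathrm{d}(\sigma+\bar\sigma)$ shows that its class $\xi\in H^{1,1}(X;\R)$ is also represented by $\omega+\partial\sigma+\overline{\partial\sigma}$. Hence
\[
\xi^2=\int_X\omega^2+2\int_X\partial\sigma\wedge\overline{\partial\sigma}>0,
\qquad
\xi\cdot[\kappa]=\int_X\omega\wedge\kappa>0.
\]
The Hodge index theorem now gives $\ell(\omega)=\eta\cdot\xi>0$.

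It follows that $\ell$ is dominated on $V$ by the sublinear functional
\[
q(\omega)=\ell(\kappa)\,\inf\{s\in\R\mid\omega\leq s\kappa\},
\]
which is defined on all smooth real $(1,1)$-forms. By Hahn--Banach, $\ell$ extends to a linear form $R\leq q$ on this larger space, and such a form is a positive current. The space $V$ contains the $(1,1)$-parts of exact forms, so $R$ is closed. It also contains the closed $(1,1)$-forms, so $[R]=\eta$ by duality.
\end{proof}

If $\theta$ is nef and $\theta^2>0$, the lemma applies to $\theta-2\varepsilon[\kappa]$ for small $\varepsilon>0$. Thus $\theta$ contains a closed current $\geq2\varepsilon\kappa$. Demailly's regularization theorem (\cite{demailly}, \cite[Theorem~3.2]{demailly-paun}) says that the class of such a current contains a current $\geq\varepsilon\kappa$ whose potential is smooth outside an analytic set and has logarithmic poles along it. This is Theorem~\ref{kahler-current}.

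\begin{thebibliography}{99}

\bibitem{ahlfors} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem{birkhoff} G.~Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

\bibitem{buchdahl} N.~Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier \textbf{49} (1999), 287--302.

\bibitem{cantat-k3} S.~Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. \textbf{187} (2001), 1--57.

\bibitem{cantat-survey} S.~Cantat, \emph{Dynamics of automorphisms of compact complex surfaces}, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014, 463--514.

\bibitem{cantat-dupont} S.~Cantat and C.~Dupont, \emph{Automorphisms of surfaces: Kummer rigidity and measure of maximal entropy}, J. Eur. Math. Soc. \textbf{22} (2020), 1289--1351; arXiv:1410.1202.

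\bibitem{demailly} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{demailly-paun} J.-P. Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274. The statement we use is Theorem~0.4 of arXiv:math/0105176.

\bibitem{ds-green} T.-C. Dinh and N.~Sibony, \emph{Green currents for holomorphic automorphisms of compact K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{18} (2005), 291--312; arXiv:math/0311322.

\bibitem{ds-lectures} T.-C. Dinh and N.~Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, Lecture Notes in Math. \textbf{1998}, Springer, 2010, 165--294; arXiv:0810.0811.

\bibitem{lamari} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999), 263--285.

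\bibitem{moncet} A.~Moncet, \emph{G\'eom\'etrie et dynamique sur les surfaces alg\'ebriques r\'eelles}, thesis, Universit\'e de Rennes~1, 2012; arXiv:1207.0390.

\bibitem{sibony} N.~Sibony, \emph{A class of hyperbolic manifolds}, in Recent Developments in Several Complex Variables, Ann. of Math. Stud. \textbf{100}, 1981, 357--372.

\bibitem{sun-zhao} R.~Sun and S.~Zhao, \emph{Postcritically finite endomorphisms I: Kobayashi hyperbolicity and tautness}, arXiv:2610.11817.

\bibitem{ueda} T.~Ueda, \emph{Fatou sets in complex dynamics on projective spaces}, J. Math. Soc. Japan \textbf{46} (1994), 545--555.

\end{thebibliography}

\end{document}
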